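\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\bS{\mathbb S}
\def\eps{\varepsilon}
\def\tG{\widetilde G}
\def\tQ{\widetilde Q}
\def\hA{\widehat A}
\def\hP{\widehat P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Fourier method for reactive--diffusive boundary conditions]
{The Fourier method and a spectral transition for the heat equation with reactive--diffusive dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the spectral theory of the problem
$$\begin{cases} u_t-\Delta u=0 &\text{in $(0,\infty)\times\Omega$,}\\
u_t=ku_\nu+l\Delta_\Gamma u\qquad &\text{on $(0,\infty)\times \Gamma$,}
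\end{cases}$$
where $\Omega\subset\R^N$ is any smooth bounded domain, $N\ge2$, $\Gamma=\partial\Omega$ and $k,l>0$. V\'azquez and Vitillaro proved its well--posedness and left open whether it can be solved by the Fourier method. We show that the answer changes at $l=1$. For all $l<1$ outside a set of Hausdorff dimension zero, only finitely many eigenvalues are non--real and there is a Riesz basis of root functions. On a spherical shell the exceptional set is residual in an interval, and the Fourier series of a smooth solution may diverge at all times. For almost every $l>1$ there are infinitely many non--real eigenvalues, and their imaginary parts obey, on average in $l$, a Weyl law with coefficient proportional to $k\,l^{-N/2}\sqrt{l-1}$. After grouping its terms, the Fourier series converges for every $l<1$, and for every $l>0$ when $N\le3$.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

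\noindent Let $\Omega$ be a bounded $C^\infty$ domain of $\R^N$, $N\ge2$, with boundary $\Gamma$ and outward normal $\nu$. The subject of this paper is the problem
\begin{equation}\label{P}
\begin{cases} u_t-\Delta u=0 &\text{in $(0,\infty)\times\Omega$,}\\
u_t=ku_\nu+l\Delta_\Gamma u\qquad &\text{on $(0,\infty)\times \Gamma$,}\\
u(0)=u_0.
\end{cases}\end{equation}
The constant $l>0$ in front of the Laplace--Beltrami operator $\Delta_\Gamma$ is the ratio of the surface diffusivity to the bulk one. The constant $k$ is fixed throughout and has the reactive sign, $k>0$.

Without surface diffusion the problem is ill--posed \cite{BBR,VV0}. V\'azquez and Vitillaro \cite{VV} discovered that every $l>0$ makes it well--posed in
$$H=\{(u,v)\in H^1(\Omega)\times H^1(\Gamma): u_{|\Gamma}=v\}.$$
They left open \cite[Section 6, Problem 4]{VV} the representation of the solution by the Fourier method, and with it the spectral theory of
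\begin{equation}\label{E}
\begin{cases} -\Delta u=\lambda u &\text{in $\Omega$,}\\
-ku_\nu-l\Delta_\Gamma u=\lambda u\qquad &\text{on $\Gamma$,}
\end{cases}\end{equation}
for which they suggested a Krein space setting.

Well--posedness is by now understood in great generality. See \cite{DPZ,GGGR} for maximal regularity and analytic semigroups in $L^p$, and \cite{GM} for nonlinear problems with an elliptic equation in $\Omega$. Eigenfunction expansions are available when $k<0$, since the problem is then self--adjoint, and when $l=0$ \cite{BBR,BHLN,VV0}, since the energy is then nonnegative. For $k,l>0$ both the mass and the energy,
\begin{equation}\label{forms}
[u,w]=\int_\Omega u\overline w-\frac1k\int_\Gamma u\overline w,\qquad
\mathfrak a_l(u,w)=\int_\Omega\nabla u\cdot\nabla\overline w-\frac lk\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\overline w,
\end{equation}
have infinitely many positive and negative squares. Bulk modes and surface modes have masses of opposite signs, and both accumulate at $+\infty$. This puts \eqref{E} outside the theory of definitizable operators \cite{La}, of perturbations of nonnegative operators \cite{BPT}, and of block operators with separated spectra \cite{AMS}. The basis theorems for weak perturbations of self--adjoint elliptic operators \cite{Ag,Ma} require the perturbation to be at least $N$ orders lower, which is not the case here. We know of no earlier result on the reality of the spectrum of \eqref{E}, or on bases of its eigenfunctions, in a general domain.

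We shall see that these properties change at $l=1$, a value which plays no role in well--posedness. We work in $X=L^2(\Omega)\times L^2(\Gamma)$ with the operator
$$A_l(u,v)=(-\Delta u,\,-ku_\nu-l\Delta_\Gamma v)$$
defined on $V=\{(u,v)\in H^2(\Omega)\times H^2(\Gamma): u_{|\Gamma}=v\}$. It has compact resolvent, and the solution of \eqref{P} is $u(t)=e^{-tA_l}u_0$. We write $P_\lambda$ for the Riesz projection of an eigenvalue $\lambda$. The nonzero elements of its range are the \emph{root functions} of $\lambda$, and $\lambda$ is \emph{semisimple} if they are all eigenfunctions. Eigenvalues are counted with algebraic multiplicity.

The first theorem justifies the Fourier method below the threshold.

\begin{thm}\label{t1}
There is a set $\mathcal E=\mathcal E(\Omega,k)\subset(0,1)$ of Hausdorff dimension zero such that the following holds for $l\in(0,1)\setminus\mathcal E$. Outside a finite set $\Sigma_0$, every eigenvalue is real and semisimple, and $[\cdot,\cdot]$ is definite on its eigenspace. Choose a $[\cdot,\cdot]$--orthogonal basis in each of these eigenspaces, and call $\phi_j$, $\lambda_j$ the resulting eigenfunctions and eigenvalues. Together with finitely many root functions belonging to $\Sigma_0$, the normalized $\phi_j$ form a Riesz basis of $X$, and also of $H$. For every $u_0\in H$ the solution of \eqref{P} is
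\begin{equation}\label{fourier}
u(t)=\sum_{\lambda\in\Sigma_0}e^{-tA_l}P_\lambda u_0+\sum_{j=1}^\infty e^{-\lambda_jt}\,\frac{[u_0,\phi_j]}{[\phi_j,\phi_j]}\,\phi_j .
\end{equation}
The series converges unconditionally in $H$, locally uniformly in $t\ge0$.
\end{thm}

No value of $l$ has to be excluded if the terms may be grouped.

\begin{thm}\label{t2}
Suppose that $0<l<1$, or that $l>0$ and $N\le3$. There are numbers $-\infty=x_0<x_1<x_2<\dots\to\infty$ such that, for all $u_0\in X$ and $t>0$,
\begin{equation}\label{brackets}
u(t)=\sum_{h=0}^\infty\Big(\sum_{x_h<\Re\lambda<x_{h+1}}e^{-tA_l}P_\lambda u_0\Big)\qquad\text{in $C^\infty(\overline\Omega)$.}
\end{equation}
If $l<1$ and $u_0\in H$, the series also converges unconditionally in $H$, locally uniformly in $t\ge0$. Moreover, if $l<1$, the eigenvalues satisfy $\Im\lambda=O(|\lambda|^{-q})$ for every $q$.
\end{thm}

Above the threshold the spectrum leaves the real axis, whatever the shape of $\Omega$. Let $n_l(R)$ be the number of non--real eigenvalues with $|\lambda|\le R$, and set
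$$\Theta_l(R)=\sum_{|\lambda|\le R}|\Im\lambda|,\qquad c_\Gamma=\frac{\omega_{N-1}|\Gamma|}{(2\pi)^{N-1}},$$
where $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$.

\begin{thm}\label{t3}
Locally uniformly in $l>0$, the eigenvalues satisfy
\begin{equation}\label{upper}
|\Im\lambda|\le C(1+|\lambda|)^{1/2},\qquad n_l(R)\le CR^{(N-1)/2}\quad(R\ge1).
\end{equation}
For every measurable set $E$ with compact closure in $(0,\infty)$,
\begin{equation}\label{law}
\lim_{R\to\infty}\int_E\frac{\Theta_l(R)}{R^{N/2}}\,dl=\frac{2(N-1)}N\,k\,c_\Gamma\int_E\frac{\sqrt{(l-1)_+}}{l^{N/2}}\,dl .
\end{equation}
Consequently $\limsup_{R\to\infty}R^{-(N-1)/2}n_l(R)>0$ for almost every $l>1$.
\end{thm}

Thus, for every $\Omega$, every $k>0$ and almost every $l>0$, \emph{the non--real spectrum is finite if and only if $l<1$}. The last theorem shows that neither restriction on $l$ in Theorem~\ref{t1} can be dropped, even if one only asks for a Riesz basis.

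\begin{thm}\label{t4}
{\rm(i)} Let $\Omega=\{\rho<|x|<1\}$, $0<\rho<1$. For every $l$ in a residual subset of $(\rho^2,1)$ there is $u_0\in\bigcap_jD(A_l^j)\subset C^\infty(\overline\Omega)$ such that
$$\sup_\lambda\|e^{-tA_l}P_\lambda u_0\|_X=\infty\qquad\text{for all $t\ge0$.}$$

\noindent{\rm(ii)} Let $\Omega$ be the unit disc and $k\le2$. For all but countably many $l>1$, the space $X$ has no Riesz basis of root functions.
\end{thm}

The threshold can be guessed in a half--space. There a surface mode of tangential frequency $\xi$ satisfies $\lambda=l|\xi|^2-k\sqrt{|\xi|^2-\lambda}$, so that $\lambda\approx l|\xi|^2-k\sqrt{1-l}\,|\xi|$. For $l<1$ it stays in a boundary layer, while for $l>1$ it radiates into the bulk.

When $l<1$ we use the boundary layer to decouple surface and bulk modes to any order, as is done for Rayleigh waves \cite{SV}. The two families of eigenvalues move at very different speeds as $l$ varies, in accordance with Krein's signature rule, so they are rarely close. When $l>1$ the radiated waves return to $\Gamma$, and we avoid following them by making $l$ complex. A weighted sum of the imaginary parts is then harmonic in $l$, and it can be computed off the real axis by elliptic estimates. This device is modelled on the averaging of Lyapunov exponents in \cite{AB,He}. The bounds needed up to the real axis come from an invariant subspace on which \eqref{P} reduces to an equation on $\Gamma$.

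Section~\ref{s2} fixes the setting and lists the classical tools we use. Section~\ref{s3} constructs the invariant subspace. The case $l<1$ occupies Section~\ref{s4}, and Theorem~\ref{t3} is proved in Section~\ref{s5}. Section~\ref{s6} completes the proof of Theorem~\ref{t2}, Section~\ref{s7} contains the examples, and Section~\ref{s8} lists what remains open.

\section{\bf Preliminaries and functional setting}\label{s2}

\noindent{\bf Notation.} The norms and scalar products of $L^2(\Omega)$ and $L^2(\Gamma)$ carry the subscripts $\Omega$ and $\Gamma$. On $X$ we use the norm $\|(f,g)\|^2=\|f\|_\Omega^2+k^{-1}\|g\|_\Gamma^2$. With $J(f,g)=(f,-g)$ we then have $[\cdot,\cdot]=(J\cdot,\cdot)_X$. Elements of $H$ and $V$ are identified with their first components. We allow complex $l$ with $\Re l>0$. Green's formula gives
\begin{equation}\label{green}
[A_lu,w]=\mathfrak a_l(u,w)\qquad\text{for $u,w\in V$.}
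\end{equation}

\noindent{\bf Laplace--Beltrami operator.} Let $L=-\Delta_\Gamma$, with orthonormal eigenbasis $\psi_j$ and eigenvalues $\mu_j$. Weyl's law reads
\begin{equation}\label{weyl}
\#\{j:\mu_j\le R\}\sim c_\Gamma R^d,\qquad d:=(N-1)/2.
\end{equation}
We denote by $\Psi^s$ the scalar pseudodifferential operators of order $s$ on $\Gamma$. The operator $B=(1+L)^{1/2}$ and its inverse belong to $\Psi^{1}$ and $\Psi^{-1}$, and $\ad_BP=BP-PB$ belongs to $\Psi^s$ if $P$ does \cite{Shu}. Near $\Gamma$ we use the coordinates $x=y-r\nu(y)$, $y\in\Gamma$, $0\le r\le r_0$, in which
\begin{equation}\label{collar}
\Delta=\partial_r^2+a(r,y)\partial_r-L_r,\qquad \partial_\nu=-\partial_r|_{r=0}.
\end{equation}
Here $a$ is smooth and $L_r$ is a smooth family of second order differential operators on $\Gamma$ with $L_0=L$. We fix a real $\chi\in C_c^\infty(-r_0,r_0)$ equal to $1$ near $0$.

\medskip
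\noindent{\bf Normal derivatives.} For $u\in V$ we have the standard estimates
\begin{equation}\label{trace}
\|u\|_{H^2(\Omega)}\le C\big(\|\Delta u\|_\Omega+\|u\|_{H^2(\Gamma)}\big),\qquad
\|u_\nu\|_\Gamma\le C\|u\|_\Omega^{1/4}\|u\|_{H^2(\Omega)}^{3/4}.
\end{equation}
Let $\mathbf n$ be a smooth real vector field on $\overline\Omega$ extending $\nu$. Rellich's identity gives
$$\|u_\nu\|_\Gamma^2-\|\nabla_\Gamma u\|_\Gamma^2=2\Re(\Delta u,\mathbf n\cdot\nabla u)_\Omega+O(\|\nabla u\|_\Omega^2),$$
and $\Re(u,\mathbf n\cdot\nabla u)_\Omega=O(\|u\|^2)$ by the divergence theorem. Hence, for all $\tau\in\R$,
\begin{equation}\label{rellich}
\|u_\nu\|_\Gamma^2\le C\big(\|u\|_H^2+|\tau|\,\|u\|^2+\|\Delta u+\tau u\|_\Omega\|\nabla u\|_\Omega\big).
\end{equation}

\noindent{\bf Functional setting.} Let $A_D$ be $-\Delta$ with Dirichlet conditions, and let $\D_0:H^s(\Gamma)\to H^{s+1/2}(\Omega)$ be the harmonic extension \cite{LM}. The automorphism $(u,v)\mapsto(u-\D_0v,v)$ of $X$ maps $V$ onto $D(A_D)\times H^2(\Gamma)$ and $H$ onto $H_0^1(\Omega)\times H^1(\Gamma)$. Therefore $V$ is dense in $X$ and in $H$, the space $H$ is the interpolation space halfway between $X$ and $V$, and the singular values of the embedding $V\subset X$ are $O(j^{-2/N})$.

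\medskip
\noindent{\bf Classical tools.} We write $\|\cdot\|_p$ for the norm of the Schatten class $\mathfrak S_p$, and we fix $m=2N$. We use freely the inequalities of H\"older and Weyl in these classes, Lidskii's trace theorem \cite{GK}, and analytic perturbation theory for isolated eigenvalues \cite{Ka}. We also need four further facts.

\smallskip
(F1) If a densely defined operator has resolvent in $\mathfrak S_p$, and the resolvent is $O(|\lambda|^{-1})$ along finitely many rays which divide $\C$ into angles smaller than $\pi/p$, then its root vectors are complete \cite[\S XI.9]{DS}.

(F2) If $Y$ has rank at most $n$, then $|\det(1-Y)|\le(1+\|Y\|)^n$ and $\|(1-Y)^{-1}\|\le(1+\|Y\|)^n/|\det(1-Y)|$ \cite[Chapter V]{GK}.

(F3) If $f$ is holomorphic in $|z|\le2e\varrho$, with $|f|\le M$ and $f(0)=1$, then $|f|\ge M^{-C}$ in $|z|\le\varrho$ outside discs whose radii have sum at most $\varrho/8$. The constant $C$ is absolute \cite[Chapter I, Theorem 11]{Le}.

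(F4) Let $F$ be nondecreasing, $0<\alpha<q$ and $c\ge0$. If
$$s^{q-\alpha}\int_0^\infty\frac{dF(R)}{(R+s)^{q}}\longrightarrow c\,\alpha\int_0^\infty\frac{x^{\alpha-1}\,dx}{(1+x)^{q}}\qquad\text{as $s\to\infty$,}$$
then $R^{-\alpha}F(R)\to c$ \cite[Theorem 1.7.4]{BGT}.

\section{\bf Elliptic theory}\label{s3}

\noindent Let $\bS=\{l:\Re l>0,\ \Im l\ge0\}$. We call an eigenvalue, and its root functions, \emph{upper} if $\Im\lambda>0$ and \emph{lower} if $\Im\lambda<0$. The purpose of this section is to realize the upper eigenvalues as eigenvalues of an operator on $\Gamma$.

\begin{thm}\label{t5}
For every $l\in\bS$ there is $K:L^2(\Gamma)\to L^2(\Omega)$, with $k\|K\|^2\le1$, such that $Gv:=(Kv,v)\in V$ for all $v\in H^2(\Gamma)$. The operators $T=\partial_\nu K$ and $Q=lL-kT$, defined on $H^2(\Gamma)$, have the following properties.

\noindent{\rm(i)} $A_lG=GQ$. The non--real eigenvalues of $Q$ are exactly the upper eigenvalues of $A_l$, with the same multiplicities.

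\noindent{\rm(ii)} Locally uniformly in $l\in\bS$,
\begin{equation}\label{Tbounds}
\|Tv\|_\Gamma\le C\|v\|_\Gamma^{1/4}\|v\|_{H^2(\Gamma)}^{3/4},\qquad \|T\psi_j\|_\Gamma\le C(1+\mu_j)^{1/2}.
\end{equation}

\noindent{\rm(iii)} For fixed $l$ with $\Im l>0$, and the principal branch of the root,
$$\big\|T\psi_j-\sqrt{1-l}\,\sqrt{\mu_j}\,\psi_j\big\|_\Gamma=O(\mu_j^{1/4})\qquad\text{as $j\to\infty$.}$$
\end{thm}

To obtain $K$ we add dissipation and pass to a weak limit. This is the usual route to invariant subspaces in the theory of Pontryagin, Krein and Langer; see \cite{Py,Shk}. We set $A_{l,\eps}=A_l-i\eps J$ for $0\le\eps\le1$, and first compare it with the normal operator $A_l^0=A_D\oplus lL$.

\begin{lem}\label{l1}
Let $\Re l>0$ and $\delta>0$. If $|\lambda|$ is large and $\arg\lambda$ differs by at least $\delta$ from $0$ and from $\arg l$, then $A_{l,\eps}-\lambda:V\to X$ is bijective and
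\begin{equation}\label{res}
\|(A_{l,\eps}-\lambda)^{-1}-(A_l^0-\lambda)^{-1}\|\le C|\lambda|^{-5/4},
\end{equation}
uniformly in $\eps$ and locally uniformly in $l$. The resolvent of $A_{l,\eps}$ belongs to $\mathfrak S_m$, and its root functions are complete in $X$.
\end{lem}

\begin{proof}
By a Neumann series we may take $\eps=0$. The operator $R_\lambda=(A_D-\lambda)^{-1}$ has norm $O(|\lambda|^{-1})$ in $L^2(\Omega)$ and norm $O(1)$ into $H^2(\Omega)$. So, by \eqref{trace},
\begin{equation}\label{dnR}
\|\partial_\nu R_\lambda\|\le C|\lambda|^{-1/4}.
\end{equation}
Let $\D_\lambda v$ solve $-\Delta u=\lambda u$, $u_{|\Gamma}=v$. Green's formula gives $\D_\lambda=-(\partial_\nu R_{\bar\lambda})^*$, whence $\|\D_\lambda\|\le C|\lambda|^{-1/4}$. Since $|\lambda|\|v\|_\Gamma+\|v\|_{H^2(\Gamma)}\le C\|(lL-\lambda)v\|_\Gamma$, it follows from \eqref{trace} that
$$\|\partial_\nu\D_\lambda v\|_\Gamma\le C|\lambda|^{-1/4}\|(lL-\lambda)v\|_\Gamma .$$
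Thus $M=lL-\lambda-k\partial_\nu\D_\lambda$ is invertible and $\|M^{-1}-(lL-\lambda)^{-1}\|\le C|\lambda|^{-5/4}$. The unique solution of $(A_l-\lambda)(u,v)=(f,g)$ is
$$v=M^{-1}(g+k\partial_\nu R_\lambda f),\qquad u=R_\lambda f+\D_\lambda v,$$
which gives \eqref{res}. The resolvent maps into $V$, so it is in $\mathfrak S_m$, and (F1) applies.
\end{proof}

By Lemma~\ref{l1} the graph norm of $A_{l,\eps}$ is equivalent to the norm of $V$, locally uniformly in $l$. For real $l$ we recover the known fact that $-A_l$ generates an analytic semigroup in $X$. It restricts to $V$ and to $H$, and by uniqueness it gives the solution found in \cite{VV}. Elliptic regularity, applied alternately on $\Gamma$ and in $\Omega$, gives $D(A_l^j)\subset H^{2j}(\Omega)\times H^{2j}(\Gamma)$. Hence $e^{-tA_l}:X\to C^\infty(\overline\Omega)$ is continuous for $t>0$. Still for real $l$, the spectrum is symmetric under conjugation, and by \eqref{green} the $[\cdot,\cdot]$--adjoint of $(A_l-\lambda)^{-1}$ is $(A_l-\bar\lambda)^{-1}$.

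\begin{lem}\label{l2}
Let $l\in\bS$, $\Im l>0$. There is a bounded projection $P$ whose range is the closed span of the upper root functions of $A_{l,\eps}$ and whose kernel is the closed span of the other ones. If $\eps=0$, it is holomorphic in $l$. If $\eps>0$, then $\ran P=\{(Kv,v):v\in L^2(\Gamma)\}$ for an operator $K$ with $k\|K\|^2\le1$.
\end{lem}

\begin{proof}
Write $A=A_{l,\eps}$. By \eqref{green},
\begin{equation}\label{diss}
\Im[Au,u]=-k^{-1}\Im l\,\|\nabla_\Gamma u\|_\Gamma^2-\eps\|u\|^2\le0 .
\end{equation}

(i) {\sl Construction of $P$.} An upper eigenfunction $(u,v)$ has $[u,u]\le0$, so its norm is at most $C\|v\|_\Gamma$. The boundary equation and \eqref{trace} give $\|(lL-\lambda)v\|_\Gamma\le C(1+|\lambda|)^{3/4}\|v\|_\Gamma$. Hence, for large $\varrho$, every upper eigenvalue with $|\lambda|>\varrho$ lies in
$$\Sigma=\{\lambda:|\lambda|>\varrho,\ |\arg\lambda-\arg l|<\tfrac12\arg l\}.$$
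We choose $\varrho$ so that $\partial\Sigma$ and the circle $|\lambda|=\varrho$ avoid the spectra of $A$ and $A^0_l$. The same $\Sigma$ then serves for all nearby $l$. Consider
$$P^{(r)}=\frac1{2\pi i}\int_{\partial\Sigma\cap\{|\lambda|\le r\}}\big((\lambda-A)^{-1}-\lambda^{-1}\big)\,d\lambda .$$
If $\zeta$ is in the spectrum of $A_l^0$, both ends of the path are at distance comparable to $r+|\zeta|$ from $\zeta$. So the integral of $(\lambda-\zeta)^{-1}$, a logarithm, is bounded uniformly in $r$ and $\zeta$. By the spectral theorem and \eqref{res}, the $P^{(r)}$ are uniformly bounded. On a root function they converge, by residues, to the identity if the eigenvalue is in $\Sigma$ and to zero otherwise. By completeness they converge strongly. We get $P$ by adding to the limit the Riesz projections of the upper eigenvalues in $|\lambda|<\varrho$.

(ii) {\sl The case $\eps=0$.} The limit of the $P^{(r)}$ is holomorphic in $l$, so it suffices to show that real eigenvalues do not move with $l$. By \eqref{diss} their eigenfunctions satisfy $\nabla_\Gamma u=0$. Hence they all belong to the spectrum of $A_1$, a fixed discrete set. The eigenvalues near a real one are given by Puiseux series in $l$. A nonconstant one would cover a real interval, by the open mapping theorem, which is impossible.

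(iii) {\sl The case $\eps>0$.} Now \eqref{diss} excludes real eigenvalues. It also shows that $[e^{itA}u,e^{itA}u]$ is nondecreasing in $t$ when $u$ is a finite sum of root functions. Letting $t\to+\infty$ for upper ones and $t\to-\infty$ for lower ones, we see that $[\cdot,\cdot]$ is nonpositive on $\ran P$ and nonnegative on $\ker P$. So $\ran P$ is the graph of an operator $K$, with $k\|K\|^2\le1$, over a closed subspace of $L^2(\Gamma)$. If $g$ is orthogonal to that subspace and $f=(0,g)$, then $[f,Pf]=0$ and
$$0\le[f-Pf,f-Pf]=-k^{-1}\|g\|_\Gamma^2+[Pf,Pf].$$
This forces $g=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t5}]
Let $K_\eps$ be given by Lemma~\ref{l2} for $A_{l',\eps}$, where $l'=l+i\eps$ and $\eps>0$. On $D_\eps=\{v:(K_\eps v,v)\in V\}$ put $T_\eps=\partial_\nu K_\eps$ and $Q_\eps=l'L+i\eps-kT_\eps$. The graph of $K_\eps$ is invariant under the resolvent, which commutes with $P$. Hence $Q_\eps+s:D_\eps\to L^2(\Gamma)$ is bijective for large $s$, and
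\begin{equation}\label{Keps}
-\Delta K_\eps v=K_\eps(Q_\eps+i\eps)v\qquad\text{for $v\in D_\eps$.}
\end{equation}
By \eqref{trace}, $\|K_\eps v\|_{H^2(\Omega)}\le C(\|v\|_{H^2(\Gamma)}+\|T_\eps v\|_\Gamma)$, and the last term can be absorbed. So, uniformly in $\eps$ and locally uniformly in $l$,
\begin{equation}\label{KH2}
\|K_\eps v\|_{H^2(\Omega)}\le C\|v\|_{H^2(\Gamma)},\qquad\|T_\eps v\|_\Gamma\le C\|v\|_\Gamma^{1/4}\|v\|_{H^2(\Gamma)}^{3/4}.
\end{equation}
It follows that $\|(l'L+s)(Q_\eps+s)^{-1}-1\|<1$ for large $s$. Thus $l'L+s$ maps $D_\eps$ onto $L^2(\Gamma)$, that is, $D_\eps=H^2(\Gamma)$.

Let $K$ be a limit of $K_\eps$ in the weak operator topology along a sequence $\eps\to0$. For $v\in H^2(\Gamma)$ we have $K_\eps v\to Kv$ weakly in $H^2(\Omega)$, so $Q_\eps v\to Qv$ strongly in $L^2(\Gamma)$. Therefore \eqref{Keps} gives $A_lG=GQ$, and \eqref{KH2} holds for $K$ and $T$. In particular $Q$ has compact resolvent.

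The Riesz projection of $A_{l',\eps}$ for a small circle around an eigenvalue $\lambda$ of $A_l$ converges in norm to $P_\lambda$. If $\lambda$ is upper, its range lies in the graph of $K_\eps$, so $\ran P_\lambda\subset\ran G$. If $\lambda$ is lower, it vanishes on that graph, so $P_\lambda G=0$. This proves (i).

For the second estimate in \eqref{Tbounds} we may assume $\mu=\mu_j\ge1$. Set $u=G\psi_j$ and $b=\|T\psi_j\|_\Gamma$. Then $\|u\|\le C$, $\|u\|_H\le C\mu^{1/2}$ by interpolation, and
\begin{equation}\label{quasi}
\|\Delta u+l\mu u\|_\Omega=k\|KT\psi_j\|_\Omega\le Cb .
\end{equation}
Green's formula gives $\|\nabla u\|_\Omega^2-l\mu\|u\|_\Omega^2=O(b)$. Its imaginary part, and then its real part, yield
$$\Im l\,\big(\mu\|u\|_\Omega^2+\|\nabla u\|_\Omega^2\big)\le Cb,\qquad\text{so}\qquad \Im l\,\mu\|u\|_\Omega\|\nabla u\|_\Omega\le Cb\mu^{1/2}.$$
Now \eqref{rellich} with $\tau=\mu\Re l$ gives $b^2\le C(\mu+b\mu^{1/2})$, which proves (ii).

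Finally let $\Im l>0$, so that $\sigma=\sqrt{1-l}$ has positive real part. Put $w=\chi(r)e^{-\sigma\sqrt\mu\,r}\psi_j$. Since $\|(L_r-L)\psi_j\|_\Gamma\le Cr\mu$, formula \eqref{collar} gives $\|\Delta w+l\mu w\|_\Omega\le C\mu^{1/2}$. Together with \eqref{quasi} this shows that $\|(A_D-l\mu)(u-w)\|_\Omega\le C\mu^{1/2}$. By \eqref{dnR}, $\|u_\nu-w_\nu\|_\Gamma\le C\mu^{1/4}$, which is (iii).
\end{proof}

\section{\bf Analysis of Problem \eqref{P} when $\boldsymbol{l<1}$}\label{s4}

\noindent The graph given by Theorem~\ref{t5} may contain nonzero vectors of zero mass, so it need not split the space. When $l<1$ we can split $X$ at the price of a smoothing error. The results for this range will be deduced from the next statement.

\begin{thm}\label{t6}
Let $I\subset(0,1)$ be a compact interval and let $n\ge1$ be an integer. There are bounded $[\cdot,\cdot]$--symmetric operators $\Pi_l$, $W_l$ in $X$, real--analytic in $l\in I$, such that:

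\noindent{\rm(i)} $\Pi_l$ is a projection and $\langle f,g\rangle_l=[(1-2\Pi_l)f,g]$ is an equivalent scalar product;

\noindent{\rm(ii)} $\hA_l=A_l-W_l$ commutes with $\Pi_l$, is self--adjoint for $\langle\cdot,\cdot\rangle_l$, and is bounded below uniformly in $l$;

\noindent{\rm(iii)} $W_l$ maps each of $\ker\Pi_l$, $\ran\Pi_l$ into the other, and $W_l\hA_l^{\,n}$ is bounded.
\end{thm}

We begin with the boundary layer.

\begin{lem}\label{l3}
Given $\delta>0$, for $l\in I$ there are $\tQ\in lL+\Psi^1$ and bounded operators $\tG,S:L^2(\Gamma)\to X$, with $\tG$ and $S$ real--analytic in $l$, such that $\|\tG v-(0,v)\|\le\delta\|v\|_\Gamma$, $\tG$ maps $H^2(\Gamma)$ into $V$, and
\begin{equation}\label{inter}
A_l\tG=\tG\tQ+S,\qquad S:H^{-2n}(\Gamma)\to D(A_l^n)\ \text{ is bounded.}
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=\sqrt{1-l}$. All bounds below are uniform for $l$ in a complex neighborhood of $I$, where $\Re\sigma>0$. All operators are holomorphic in $l$ on smooth functions, so these bounds also give analyticity in norm.

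(i) {\sl A calculus.} A \emph{symbol of weight $w$} is a polynomial $F(r)=\sum_jr^jF_j$ with $F_j\in\Psi^{w+j}$, depending on $l$ as a Laurent polynomial in $\sigma$. Put $\Op(F)=F(r)e^{-\sigma rB}$. Since $(rB)^je^{-\sigma rB}$ is bounded, $\Op(F)$ maps $H^{s+w}(\Gamma)$ to $H^s(\Gamma)$ uniformly in $r$. We write $\equiv$ for equality modulo families which are bounded from $H^{-4n}(\Gamma)$ to $L^2(\Gamma)$ uniformly in $r\in[0,r_0]$.

For $P\in\Psi^s$, Taylor's formula for $t\mapsto e^{-\sigma tB}Pe^{-\sigma(r-t)B}$ gives
\begin{multline*}
e^{-\sigma rB}P=\sum_{j<q}\frac{(-\sigma r)^j}{j!}(\ad_B^jP)\,e^{-\sigma rB}\\
+\frac{(-\sigma)^q}{(q-1)!}\int_0^r(r-t)^{q-1}e^{-\sigma tB}(\ad_B^qP)\,e^{-\sigma(r-t)B}\,dt .
\end{multline*}
One of $t$ and $r-t$ is at least $r/2$, so the integral has Sobolev order $s-q$ uniformly in $r$. Taking $q$ large, we find that $\Op(F)P\equiv\Op(F^\sharp)$ for a symbol $F^\sharp$ of weight $w+s$. We also expand $a$ and $L_r$ in \eqref{collar} to high order in $r$, and we note that $\sigma^2B^2-L+lL=\sigma^2$ and that $LF-FL$ has weight $w+1$. We obtain, for $F$ of weight $w$ and $\tQ\in lL+\Psi^1$,
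\begin{equation}\label{calc}
\Delta\Op(F)+\Op(F)\tQ\equiv\Op(F''-2\sigma F'B+F^\flat),\qquad F^\flat\text{ of weight }w+1 .
\end{equation}

(ii) {\sl The iteration.} To a symbol $F$ of weight $0$ with $F_0=1$ we associate
$$\tQ_F=lL-k\partial_\nu\Op(F)=lL+k(F_1-\sigma B)$$
and an error $E$, defined by $\Delta\Op(F)+\Op(F)\tQ_F\equiv\Op(E)$. For $F=1$ the error has weight $1$, by \eqref{calc}. Suppose that it has weight $w\le1$. The symbol
$$\Phi(r)=\int_0^r\sum_{i\ge0}E^{(i)}(t)\,(2\sigma B)^{-i-1}\,dt$$
has weight $w-2$, vanishes at $0$, and solves $\Phi''-2\sigma\Phi'B=-E$. Replacing $F$ by $F+\Phi$ changes $\tQ_F$ by $k\Phi_1\in\Psi^{w-1}$. By step (i) the new error has weight $w-1$. After finitely many steps $\Op(E)\equiv0$, and we put $\tQ=\tQ_F$.

Let $G_0v=(\chi(r/\eta)\Op(F)v,\,v)$, with $\eta$ small. The first component has norm $O(\eta^{1/2})$, the operator $G_0$ maps $H^2(\Gamma)$ into $V$, and $S_0=A_lG_0-G_0\tQ$ is bounded from $H^{-4n}(\Gamma)$ to $X$. Indeed the boundary component of $S_0$ is zero, and $e^{-\sigma rB}$ is smoothing where the cutoff is not constant.

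(iii) {\sl Compatibility conditions.} For large $c$ set
$$\tG=G_0-\sum_{i=0}^{n-1}(A_l+c)^{-i-1}S_0(\tQ+c)^i .$$
The sum has norm $O(1/c)$ by Lemma~\ref{l1}. By telescoping, \eqref{inter} holds with $S=(A_l+c)^{-n}S_0(\tQ+c)^n$. It remains to choose $\eta$ small and then $c$ large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t6}]
We drop the index $l$ and write $X_j=D(A^j)$. Define $\tG^+$ by $(\tG^+f,v)_\Gamma=[f,\tG v]$, and $S^+$ in the same way. For small $\delta$ the self--adjoint operator $M=\tG^+\tG$ is close to $-1/k$. Then
$$\Pi=\tG M^{-1}\tG^+$$
is a $[\cdot,\cdot]$--symmetric projection and $1-2\Pi$ is close to $J$. This gives (i).

By \eqref{inter} and duality, $S^+$ maps $X$ to $H^{2n}(\Gamma)$ and $\tQ^*\tG^+=\tG^+A-S^+$ on $V$. By induction and the ellipticity of $\tQ^*$, we get $\tG:H^{2j}(\Gamma)\to X_j$ and $\tG^+:X_j\to H^{2j}(\Gamma)$ for $j\le n$. Moreover
$$(\tQ^*+c)M=M(\tQ+M^{-1}Y+c),\qquad Y=\tG^+S-S^+\tG:L^2(\Gamma)\to H^{2n}(\Gamma).$$
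If $M$ is an automorphism of $H^{2j}(\Gamma)$, $j<n$, then for large $c$ both brackets are isomorphisms from $H^{2j+2}(\Gamma)$ to $H^{2j}(\Gamma)$. Hence $M$ is an automorphism of $H^{2j+2}(\Gamma)$. Consequently $\Pi$ preserves $X_j$ for all $j\le n$.

Now let
$$W=(1-\Pi)A\Pi+\Pi A(1-\Pi)=(1-\Pi)SM^{-1}\tG^++\tG M^{-1}S^+(1-\Pi).$$
The second expression is bounded, $[\cdot,\cdot]$--symmetric and analytic in $l$, and it maps $X$ into $X_n$. The operator $\hA=A-W$ commutes with $\Pi$, so it is symmetric for $\langle\cdot,\cdot\rangle$. Since $\hA+c$ is invertible for all large $c$, uniformly in $l$, we get (ii). As $WX\subset X_n$, we have $D(\hA^{\,j})=X_j$ for $j\le n$, so $\hA^{\,n}W$ is bounded. Finally $W$ anticommutes with $1-2\Pi$, hence it is skew--adjoint for $\langle\cdot,\cdot\rangle$, and (iii) follows by taking adjoints.
\end{proof}

Let $\alpha_i(l)$ and $\beta_j(l)$ be the eigenvalues of $\hA_l$ in $\ker\Pi_l$ and in $\ran\Pi_l$, in increasing order. Since $D(\hA_l)=V$, at most $CR^{N/2}$ of them are smaller than $R\ge1$, uniformly in $l\in I$.

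\begin{lem}\label{l4}
Let $q\ge N$. The set of $l\in I$ such that $|\alpha_i(l)-\beta_j(l)|\le2\beta_j(l)^{-q}$ for infinitely many pairs $(i,j)$ has Hausdorff dimension at most $N/q$.
\end{lem}

\begin{proof}
Let $U_l=(J(1-2\Pi_l))^{1/2}$. For large $c$, the operators
$$U_l(1-2\Pi_l)(\hA_l+c)^{-1}U_l^{-1}$$
are compact, self--adjoint in $X$ and analytic in $l$. Their eigenvalues are $(\alpha_i+c)^{-1}$ and $-(\beta_j+c)^{-1}$. By Rellich's theorem $\alpha_i$ and $\beta_j$ are continuous and piecewise analytic, with piecewise analytic eigenvectors $u$. We normalize them by $[u,u]=1$ for $\alpha_i$ and $[u,u]=-1$ for $\beta_j$, so that $\|u\|\le C$. Along each branch $\lambda(l)$, symmetry gives
$$\lambda'\,[u,u]=-k^{-1}\|\nabla_\Gamma u\|_\Gamma^2-[W_l'u,u].$$
For $\beta_j$ we also have $-\beta_j=\mathfrak a_l(u,u)\ge-(l/k)\|\nabla_\Gamma u\|_\Gamma^2$, because $[W_lu,u]=0$. Hence
\begin{equation}\label{speeds}
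\alpha_i'\le C,\qquad\beta_j'\ge\beta_j/l-C .
\end{equation}
Let $\tau$ be a large power of $2$. Once $\beta_j\ge\tau$, this remains true as $l$ increases, and $(\beta_j-\alpha_i)'\ge1$. So, for each pair $(i,j)$, the set where $\tau\le\beta_j\le2\tau$ and $|\alpha_i-\beta_j|\le2\tau^{-q}$ has diameter at most $4\tau^{-q}$. It is nonempty for at most $C\tau^N$ pairs. Each $l$ in the statement belongs to such sets for infinitely many $\tau$, and $\sum_\tau\tau^{N-qs}<\infty$ when $s>N/q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2} when $l<1$]
Fix an integer $q\ge N$ and apply Theorem~\ref{t6} with $n=2q+N$. Let $e_1\le e_2\le\dots$ be all the eigenvalues of $\hA$, and let $\tau_0$ be large. We cut this sequence after $e_i$ whenever $e_i\ge\tau_0$ and $e_{i+1}-e_i\ge e_i^{-q}$. A stretch without cuts which starts at $\tau\ge\tau_0$ has length at most $C\tau^{N/2-q}\le1$. We thus get finite clusters $C_0,C_1,\dots$, and for $h\ge1$ we put $\tau_h=\min C_h$.

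For $h\ge1$ let $\gamma_h$ be the rectangular contour whose sides are at distance $\tau_h^{-q}/4$ from the convex hull of $C_h$. Let $\gamma_0$ be the circle $|\zeta|=e+e^{-q}/2$, where $e=\max C_0$. These contours enclose disjoint regions, and each of their points $\zeta$ is at distance at least $|\zeta|^{-q}/8$ from the spectrum of $\hA$. Hence, on all of them,
$$\|W(\hA-\zeta)^{-1}\|\le C\sup_i\frac{(1+|e_i|)^{-n}}{|e_i-\zeta|}\le C\big(|\zeta|^{-1}+|\zeta|^{q-n}\big)\le\frac12 .$$
So the Riesz projections $P_h$ of $A$ and $\hP_h$ of $\hA$ for $\gamma_h$ are defined. They have the same rank, by the homotopy $\hA+sW$, $0\le s\le1$. For $h\ge1$ we have $\|W\hP_h\|\le C\tau_h^{-n}$, and therefore
\begin{equation}\label{close}
\|P_h\hP_h-\hP_h\|=\frac1{2\pi}\Big\|\oint_{\gamma_h}(\zeta-A)^{-1}W\hP_h(\zeta-\hA)^{-1}d\zeta\Big\|\le C\tau_h^{2q-n}=C\tau_h^{-N}.
\end{equation}
The sum of these norms over $h\ge1$ is finite, and it is small when $\tau_0$ is large.

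Choose an isomorphism $\mathcal U_0:\ran\hP_0\to\ran P_0$ and put $\mathcal U=\mathcal U_0\hP_0+\sum_{h\ge1}P_h\hP_h$. By \eqref{close}, $\mathcal U-1$ is compact and $\mathcal U$ is injective on each $\ran\hP_h$. Since $P_h\mathcal U=\mathcal U\hP_h$, it is injective on $X$, hence invertible. Thus $P_h=\mathcal U\hP_h\mathcal U^{-1}$, and $\sum_hP_hf=f$ unconditionally for $f\in X$. In particular every eigenvalue lies inside some $\gamma_h$, which gives $\Im\lambda=O(|\lambda|^{-q})$.

The $P_h$ commute with $A$, so the same convergence holds in $V$. By interpolation and density it holds in $H$. We choose the $x_h$ between consecutive contours and apply $e^{-tA}$ to $u_0=\sum_hP_hu_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t1}]
Keep the notation of the last proof and let $l\in I$ lie outside the set of Lemma~\ref{l4}. If $\tau_0$ is large, no cluster $C_h$ with $h\ge1$ contains both an $\alpha_i$ and a $\beta_j$. Hence $[\cdot,\cdot]=\pm\langle\cdot,\cdot\rangle$ on $\ran\hP_h$. By \eqref{close}, $\pm[\cdot,\cdot]$ is a scalar product on $\ran P_h$, equivalent to that of $X$ uniformly in $h$, and $A$ is symmetric for it. So the eigenvalues inside $\gamma_h$ are real and semisimple, and the corresponding $\phi_j$ are an orthogonal basis of $\ran P_h$ for this scalar product.

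Let $\Sigma_0$ be the set of eigenvalues inside $\gamma_0$. Since $P_h=\mathcal U\hP_h\mathcal U^{-1}$, the normalized $\phi_j$ and a basis of $\ran P_0$ form a Riesz basis of $X$. The $P_h$ are $[\cdot,\cdot]$--symmetric, so the coefficient of $\phi_j$ in $f$ is $[f,\phi_j]/[\phi_j,\phi_j]$. The coordinate projections onto the $\phi_j$ commute with $A$. As before, the basis is therefore unconditional in $V$ and in $H$, and a normalized unconditional basis of a Hilbert space is a Riesz basis. Formula \eqref{fourier} follows by applying $e^{-tA}$.

If $\mathcal E$ is the set of $l\in(0,1)$ for which the conclusion fails, we have shown that $\dim(\mathcal E\cap I)\le N/q$ for all $I$ and $q$. Hence $\dim\mathcal E=0$.
\end{proof}

\section{\bf Asymptotic behavior of the non--real spectrum}\label{s5}

\noindent For $l\in\bS$ and large $s>0$ we introduce
$$g_s(l)=-s^{m+1-N/2}\,\Im\Big(\sum_{\lambda\text{ upper}}(\lambda+s)^{-m}-\sum_j(l\mu_j+s)^{-m}\Big),$$
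where $\lambda$ runs over the eigenvalues of $A_l$. We also put $b_N=\int_0^\infty x^{N/2-1}(1+x)^{-m-1}dx$.

\begin{lem}\label{l5}
Let $\mathcal D\subset\bS$ be a closed half--disc with real diameter. For $l\in\mathcal D$ and $R\ge1$, at most $CR^d$ upper eigenvalues satisfy $|\lambda|\le R$. For large $s$ the functions $g_s$ are continuous and uniformly bounded on $\mathcal D$, and harmonic in its interior. At every interior point
$$\lim_{s\to\infty}g_s(l)=g(l):=-m\,k\,c_\Gamma\,d\,b_N\,\Im\big(l^{-N/2}\sqrt{1-l}\,\big).$$
\end{lem}

\begin{proof}
Let $Q$ and $T$ be as in Theorem~\ref{t5}, and set $\mathcal R=(lL+s)^{-1}$, $Z=kT\mathcal R$. By \eqref{Tbounds}, $\|Z\|\le Cs^{-1/4}$, so $(Q+s)^{-1}=\mathcal R(1-Z)^{-1}$. By \eqref{weyl}, $\|\mathcal R\|_p\le Cs^{d/p-1}$ for $p>d$. Weyl's inequality now gives
$$\sum_{\lambda\text{ upper}}|\lambda+s|^{-m}\le\|(Q+s)^{-1}\|_m^m\le Cs^{d-m},$$
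and the counting bound follows with $s=R$.

This bound makes the tails of the series in $g_s$ uniformly small. Since eigenvalues depend continuously on $l$, and $\Im(\lambda+s)^{-m}$ vanishes for real $\lambda$, the function $g_s$ is continuous on $\mathcal D$. For $\Im l>0$ the first series equals $\Tr\big(P(A_l+s)^{-m}\big)$, with $P$ from Lemma~\ref{l2}. It is therefore holomorphic in $l$, and $g_s$ is harmonic.

To estimate $g_s$ we need a better bound on $Z$. Let $p=m+2$ and $s_i=2^is$. Let $E_0$ be the spectral projection of $L$ for $[0,s]$, and $E_i$ the one for $(s_{i-1},s_i]$. The two estimates \eqref{Tbounds} give respectively $\|ZE_i\|\le Cs_i^{-1/4}$ and $\|ZE_i\|_2^2\le Cs_i^{d-1}$. Hence
$$\|ZE_i\|_p^p\le\|ZE_i\|^{p-2}\|ZE_i\|_2^2\le Cs_i^{\,d-1/2-p/4}.$$
The exponent is negative, so summation over $i$ gives $\|Z\|_p\le Cs^{d/p-1/4-1/(2p)}$.

We now insert $(1-Z)^{-1}=1+Z+Z^2(1-Z)^{-1}$ in $(Q+s)^{-m}$. The terms with at least two factors $Z$ are estimated by H\"older's inequality, applied to two of these factors and to the $m$ factors $\mathcal R$. Uniformly on $\mathcal D$ we obtain
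$$\Tr(Q+s)^{-m}=\sum_j\frac1{(l\mu_j+s)^m}+mk\sum_j\frac{(T\psi_j,\psi_j)_\Gamma}{(l\mu_j+s)^{m+1}}+O\big(s^{N/2-m-1-1/p}\big).$$
The eigenvalues of $Q$ are the upper eigenvalues of $A_l$ together with some real numbers. So Lidskii's theorem gives
$$g_s(l)=-mk\,s^{m+1-N/2}\,\Im\sum_j\frac{(T\psi_j,\psi_j)_\Gamma}{(l\mu_j+s)^{m+1}}+O(s^{-1/p}).$$
This is uniformly bounded by \eqref{Tbounds} and \eqref{weyl}. When $\Im l>0$, Theorem~\ref{t5}(iii) allows us to replace $(T\psi_j,\psi_j)_\Gamma$ by $\sqrt{1-l}\,\sqrt{\mu_j}$ in the limit. Finally, by \eqref{weyl},
$$s^{m+1-N/2}\sum_j\frac{\sqrt{\mu_j}}{(l\mu_j+s)^{m+1}}\longrightarrow c_\Gamma\,d\int_0^\infty\frac{x^{N/2-1}\,dx}{(lx+1)^{m+1}}=c_\Gamma\,d\,b_N\,l^{-N/2},$$
and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t3}]
The bound on $n_l(R)$ follows from Lemma~\ref{l5} and the symmetry of the spectrum. Let $u$ be an eigenfunction of a non--real $\lambda$, with $\|u\|=1$. Then $[u,u]=0$, so $\|u\|_\Omega^2=1/2$, and Green's formula gives $|\Im\lambda|\le C\|u_\nu\|_\Gamma$. By interpolation $\|u\|_H^2\le C(1+|\lambda|)$. Hence \eqref{rellich} with $\tau=\Re\lambda$ gives
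$$\|u_\nu\|_\Gamma^2\le C(1+|\lambda|)+C(1+|\lambda|)^{1/2}\|u_\nu\|_\Gamma,$$
and \eqref{upper} is proved.

Choose $\mathcal D$ so that its diameter contains $E$. The function $g$ extends continuously to $\mathcal D$, and on the diameter
$$g(l)=m\,k\,c_\Gamma\,d\,b_N\,l^{-N/2}\sqrt{(l-1)_+}\,.$$
By Lemma~\ref{l5}, every weak$^*$ limit point of $g_s$ in $L^\infty(\partial\mathcal D)$ has Poisson integral $g$, so it equals $g$ almost everywhere. In particular $\int_Eg_s\,dl\to\int_Eg\,dl$.

For real $l$ and an upper eigenvalue $\lambda=x+iy$ we have $x\ge-C$ by Lemma~\ref{l1}. So, by \eqref{upper},
$$-\Im(\lambda+s)^{-m}=m\int_0^y\Re(x+it+s)^{-m-1}dt=\frac{m\,y}{(|\lambda|+s)^{m+1}}\big(1+O(s^{-1/2})\big),$$
uniformly in $\lambda$ and $l\in E$. Setting $F(R)=\int_E\Theta_l(R)\,dl$, we conclude that
$$\frac m2\,s^{m+1-N/2}\int_0^\infty\frac{dF(R)}{(R+s)^{m+1}}\longrightarrow\int_Eg\,dl .$$
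By (F4), $R^{-N/2}F(R)\to4(mNb_N)^{-1}\int_Eg\,dl$, which is \eqref{law}.

By \eqref{upper}, $R^{-N/2}\Theta_l(R)\le CR^{-d}n_l(R)\le C$. If $R^{-d}n_l(R)$ tended to zero on a compact set $E\subset(1,\infty)$ of positive measure, dominated convergence would contradict \eqref{law}.
\end{proof}

\section{\bf Fourier series in dimensions two and three}\label{s6}

\noindent Here $l>0$ is fixed, $A=A_l$, and $K$, $G$, $Q$ come from Theorem~\ref{t5}. The next lemma bounds the resolvent of $A$ by that of $Q$, which acts in one dimension less.

\begin{lem}\label{l6}
Let $\lambda$ be at distance $\delta>0$ from the spectrum of $A$. Then
$$\|(A-\lambda)^{-1}\|\le C\kappa^5,\qquad\kappa:=1+|\lambda|+\delta^{-1}+\|(Q-\lambda)^{-1}\|+\|(Q-\bar\lambda)^{-1}\| .$$
\end{lem}

\begin{proof}
The spectrum of $Q$ is contained in that of $A$, so $\kappa$ is finite. Define $\pi(u,v)=u-Kv$. Given $U=(u,v)\in V$, put $F=(f,g)=(A-\lambda)U$ and $w=\pi U\in D(A_D)$. From $U=(w,0)+Gv$ and $AG=GQ$ we get
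$$-\Delta w-\lambda w+kKw_\nu=\pi F,\qquad(Q-\lambda)v=g+kw_\nu .$$
By \eqref{trace} the first equation gives $\|w\|_{H^2(\Omega)}\le C(\|F\|+\kappa\|w\|_\Omega)$. The second then gives
\begin{equation}\label{red}
\|U\|\le C\kappa^2\big(\|F\|+\|\pi U\|_\Omega\big).
\end{equation}

The $[\cdot,\cdot]$--orthogonal companion of $\ran G$ is $\mathcal M=\{(\varphi,kK^*\varphi):\varphi\in L^2(\Omega)\}$. Like $\ran G$, it is invariant under the resolvent. Since $0\le1-kKK^*\le1$, each $\Phi=(\varphi,kK^*\varphi)$ satisfies
$$[\Phi,\Phi]=\big((1-kKK^*)\varphi,\varphi\big)_\Omega\ge\|(1-kKK^*)\varphi\|_\Omega^2=\|\pi\Phi\|_\Omega^2 .$$
The operator $Y=(A-\bar\lambda)^{-1}(A-\lambda)^{-1}$ is $[\cdot,\cdot]$--symmetric and has spectral radius at most $\delta^{-2}$. If $F\in\mathcal M$, repeated use of the Schwarz inequality in $\mathcal M$ gives
$$\|\pi U\|_\Omega^2\le[U,U]=[YF,F]\le[Y^{2^j}F,F]^{2^{-j}}[F,F]^{1-2^{-j}} .$$
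Letting $j\to\infty$ we get $\|\pi U\|_\Omega\le\delta^{-1}\|F\|$. By \eqref{red}, the restriction of $(A-\lambda)^{-1}$ to $\mathcal M$ has norm at most $C\kappa^3$, and the same holds for $\bar\lambda$. For arbitrary $F\in X$,
$$(\pi U,\varphi)_\Omega=[U,\Phi]=[F,(A-\bar\lambda)^{-1}\Phi].$$
Thus $\|\pi U\|_\Omega\le C\kappa^3\|F\|$, and we apply \eqref{red} once more.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t2} when $N\le3$]
We apply to $Q$ the artificial gap method of Markus and Matsaev \cite{Ma}. Fix $0<\eta<1/20$, let $R$ be large in terms of $\eta$, and set $b=\eta R$. The constants $C$ below do not depend on $\eta$. Let $E$ be the spectral projection of $lL$ for $[R-13b,R+13b]$. Since $d\le1$, its rank is at most $C\eta R$, by \eqref{weyl}.

The operator $lL+26bE$ has no spectrum in $(R-13b,R+13b)$. For $|\lambda-R|\le12b$, \eqref{Tbounds} gives $\|T(lL+26bE-\lambda)^{-1}\|\le C\eta^{-1}R^{-1/4}$. Hence $Q_1=Q+26bE$ satisfies $\|(Q_1-\lambda)^{-1}\|\le2/b$ in this disc. In the same way $\|(Q-\lambda_0)^{-1}\|\le2/b$ at $\lambda_0=R+ib$. Write
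$$Q-\lambda=(1-Y(\lambda))(Q_1-\lambda),\qquad Y(\lambda)=26bE(Q_1-\lambda)^{-1},$$
and let $f(\lambda)=\det(1-Y(\lambda))$. Note that $1/f(\lambda_0)=\det(1+26bE(Q-\lambda_0)^{-1})$. So (F2) gives $|f|\le e^{C\eta R}$ in the disc and $|f(\lambda_0)|\ge e^{-C\eta R}$. By (F3), with center $\lambda_0$ and $\varrho=2b$, and by (F2) again,
$$\|(Q-\lambda)^{-1}\|\le e^{C\eta R}\qquad\text{for $\Re\lambda=x$, $|\Im\lambda|\le b/2$,}$$
for all $x$ in a subset of $[R-b,R+b]$ of measure at least $b$.

The operator $A$ has $O(R^m)$ eigenvalues with real part below $2R$. We can therefore choose such an $x$ at distance at least $R^{-m}$ from all their real parts. By Lemma~\ref{l6} for $|\Im\lambda|\le b/2$, and by Lemma~\ref{l1} otherwise, $\|(A-\lambda)^{-1}\|\le e^{C\eta R}$ on the whole line $\Re\lambda=x$. Letting $\eta\to0$ we obtain $x_h\uparrow\infty$ such that
$$\sup_{\Re\lambda=x_h}\|(A-\lambda)^{-1}\|\le e^{o(x_h)} .$$
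The difference $e^{-tA}-\sum_{\Re\lambda<x_h}e^{-tA}P_\lambda$ is the integral of $(2\pi i)^{-1}e^{-t\lambda}(\lambda-A)^{-1}$ over the boundary of $\{\Re\lambda>x_h,\ |\Im\lambda|<\Re\lambda\}$. Its norm is thus at most $e^{-(t-o(1))x_h}$. This proves \eqref{brackets} in $X$. To obtain it in $C^\infty(\overline\Omega)$, apply $e^{-tA/2}$ to the expansion at time $t/2$.
\end{proof}

\section{\bf Two examples}\label{s7}

\begin{proof}[\bf Proof of Theorem~\ref{t4}(i)]
Let $Y$ be a normalized real spherical harmonic of degree $n$, and let $\mu=n(n+N-2)$. Let $X_Y\subset X$ consist of the elements with angular dependence $Y$. The orthogonal projection onto $X_Y$ commutes with $J$ and with the resolvent of every $A_l$. In $X_Y$, Problem \eqref{E} is a second order ordinary differential equation with separated boundary conditions, so its eigenspaces are one--dimensional.

A real eigenvalue in $X_Y$, with eigenfunction $u$, is thus algebraically simple exactly when $[u,u]\ne0$. In that case its Riesz projection $p$ in $X_Y$ has norm $\|u\|^2/|[u,u]|$, and the eigenvalue continues to a real branch for nearby $l$. We call the branch $\alpha$ if $[u,u]>0$ and $\beta$ if $[u,u]<0$. The computation leading to \eqref{speeds}, now without $W_l$, gives
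\begin{equation}\label{mono}
\alpha'\le0,\qquad\beta'\ge\beta/l .
\end{equation}
Let $\mathcal O_j$ be the open set of those $l\in(\rho^2,1)$ for which some $X_Y$ contains a simple real eigenvalue $\lambda>j$ with $\|p\|>e^{j\lambda}$.

\smallskip\noindent{\bf Claim.} {\sl $\mathcal O_j$ is dense in $(\rho^2,1)$.} Suppose that it misses an interval $[l_0,l_1]\subset(\rho^2,1)$. We may assume $l_0\notin\mathcal E$. Choose $\rho_1\in(\rho,1)$ with $l_0/\rho^2<\rho_1^{-2}<l_1/\rho^2$, and set
$$f_+=\chi\big(\sqrt n\,(|x|-\rho_1)\big)Y,\qquad f_-=\chi\big(\sqrt n\,(|x|-\rho)\big)Y .$$
For large $n$, $f_+$ vanishes near $\Gamma$, while $\|f_-\|_\Omega=O(n^{-1/4})\|f_-\|$. Hence $\pm[f_\pm,f_\pm]\ge\frac12\|f_\pm\|^2$, and a direct computation gives
$$\|(A_{l_0}-\mu/\rho_1^2)f_+\|=o(\mu)\|f_+\|,\qquad\|(A_{l_0}-l_0\mu/\rho^2)f_-\|=o(\mu)\|f_-\| .$$
By Theorem~\ref{t1}, the sums $P_+$ and $P_-$ of the Riesz projections onto the positive and the negative eigenspaces outside $\Sigma_0$ are bounded. On $\ran P_\pm$ the operator $A_{l_0}$ is self--adjoint for the equivalent scalar product $\pm[\cdot,\cdot]$. For large $n$ we have $P_++P_-=1$ on $X_Y$, so $\|P_\pm f_\pm\|^2\ge\frac12\|f_\pm\|^2$. The spectral theorem in $X_Y\cap\ran P_\pm$ now gives eigenvalues $\alpha(l_0)\sim\mu/\rho_1^2$ and $\beta(l_0)\sim l_0\mu/\rho^2$ in $X_Y$. We fix $n$ so large that
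$$j<\beta(l_0)<\alpha(l_0)<\beta(l_0)\,l_1/l_0 .$$

Follow the two branches for increasing $l\le l_1$, as long as they are simple and $\beta<\alpha$. By \eqref{mono} they stay in $[\beta(l_0),\alpha(l_0)]$. Since $l\notin\mathcal O_j$, their normalized eigenfunctions satisfy $|[u,u]|\ge e^{-j\alpha(l_0)}$, and they are bounded in $V$. At the end of any such interval, subsequences converge in $X$ to two eigenfunctions whose masses are nonzero and of opposite signs. These are not proportional, so the limit eigenvalues are distinct and simple, and the branches continue. They therefore reach $l_1$, with $\beta(l_1)<\alpha(l_1)\le\alpha(l_0)$. But \eqref{mono} gives $\beta(l_1)\ge\beta(l_0)l_1/l_0$, a contradiction. The claim is proved.

\smallskip
For $l$ in the residual set $\bigcap_j\mathcal O_j$, let $\lambda_j$ and $p_j$ be as in the definition of $\mathcal O_j$, with $p_j$ extended by zero to $X_Y^\perp$. By the Banach--Steinhaus theorem there is $f\in X$ such that $e^{-j\lambda_j/2}\|p_jf\|$ is unbounded. For $u_0=e^{-A_l}f$ we have $\|e^{-tA_l}P_{\lambda_j}u_0\|\ge e^{-(t+1)\lambda_j}\|p_jf\|$, which is unbounded for each $t$.
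\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t4}(ii)]
A Riesz basis of root functions would make the $P_\lambda$ uniformly bounded. Let $\lambda=z^2$ and let $J_n$ be the Bessel function. The boundary component of $(A_l-\lambda)^{-1}(0,e^{in\vartheta})$ is $e^{in\vartheta}/F_n(\lambda)$, where
$$F_n(\lambda)=ln^2-\lambda-kz\,J_n'(z)/J_n(z).$$
Since $F_n'$ does not depend on $l$, all zeros of all the $F_n$ are simple except for countably many $l$. At a simple zero, $\|P_\lambda\|\ge1/|F_n'(\lambda)|$. We also exclude the countably many $l$ for which $\omega=\sqrt{l-1}-\arctan\sqrt{l-1}$ is a rational multiple of $\pi$.

Given $\xi\in\R$, choose $n\to\infty$ so that $n\omega-\pi/4\to\xi$ modulo $2\pi$, and put $\gamma=\sqrt{1-1/l}$. Debye's formulas \cite[\S10.19(ii)]{DLMF} give constants $c_n$ such that $c_nJ_n(n\sqrt l)\to\cos\xi$ and $c_nJ_n'(n\sqrt l)\to-\gamma\sin\xi$. By Bessel's equation, $c_nJ_n(n\sqrt l+w)\to\cos(\xi+\gamma w)$ locally uniformly in $w\in\C$. With $z=n\sqrt l+w$ we get, away from the poles,
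$$F_n(z^2)/z\longrightarrow f(w)=-2w+k\gamma\tan(\xi+\gamma w).$$
Since $k\gamma^2<2$, there is a real $\varphi$ with $\cos^2\varphi=k\gamma^2/2$. Take $w_*=\frac12k\gamma\tan\varphi$ and $\xi=\varphi-\gamma w_*$. Then $f(w_*)=f'(w_*)=0$. By Hurwitz's theorem $F_n$ has zeros $\lambda_n$ with $F_n'(\lambda_n)\to0$, so $\|P_{\lambda_n}\|\to\infty$.
\end{proof}

\section{\bf Open problems and final remarks}\label{s8}

\noindent The following questions are not settled by our results.
\renewcommand{\labelenumi}{\bf \arabic{enumi}.}
\begin{enumerate}
\item Formula \eqref{law} is an average in $l$. We do not know whether $R^{-N/2}\Theta_l(R)$ converges for almost every $l>1$. For an individual $l$ we expect the answer to depend on the billiard rays which meet $\Gamma$ at the angle $\arcsin l^{-1/2}$ to the normal.
\item When $l\ge1$ and $N\ge4$ the root functions are complete, by Lemma~\ref{l1}, but we have not proved \eqref{brackets}. The proof in Section~\ref{s6} uses $d\le1$.
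\item At $l=1$ the surface modes travel along glancing rays. It is natural to ask whether the size of the non--real spectrum is then decided by the convexity of $\Omega$.
\item Is $\mathcal E$ residual in $(0,1)$ for a generic domain? The argument for the shell suggests that it is, provided that eigenvalues of geometric multiplicity greater than one can be excluded.
\end{enumerate}

\end{document}
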